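# Persistence in Inhomogeneous Potts Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the exact persistence exponent of a zero-temperature Potts chain whose nearest-neighbour update rates may depend arbitrarily on position and time. The observer may be at rest, move, or watch a growing block. The only scaling assumption is that a single random walker, after a change of variable, has a limit law. The many-body exponent is then an explicit functional of that law. We determine the form that the law must take, and bound the exponent sharply by the mean number of ancestors of the observed spin. Applications include graded, disordered and directed chains and superdiffusive observers.

---

Persistence is the probability that a local degree of freedom keeps its initial state during a long time interval [1,2]. In coarsening systems it usually decays as $t^{-\theta}$, with an exponent that depends on the whole history of the process. For Gaussian stationary processes, the main framework of the review [1], no general formula gives $\theta$ from the correlator. The principal exact many-body result described there is due to Derrida, Hakim and Pasquier [3]. For the homogeneous $q$-state Potts chain at zero temperature they found

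$$\theta(q)=-\frac18+\frac{2}{\pi^2}\left[\arccos\frac{2-q}{\sqrt2\,q}\right]^2 .\tag{1}$$

Related methods gave the tail of the domain size distribution [4] and the exponent $3/16$ of the planar diffusion equation [5]. FitzGerald, Tribe and Zaboronski [6] proved (1) for Brownian domain walls, using asymptotic theorems for two classes of Fredholm Pfaffians. More recently the full distribution has been related to Painlevé VI [7], and Brownian walls facing a square-root barrier have been solved [8]. The Potts results among these all concern a homogeneous medium. Pfaffian formulas are known to hold for inhomogeneous rates [9], but their kernels are in general neither explicit nor stationary. Here we obtain the exponent in that generality, directly on the lattice.

Let us define the problem. At time $t$, site $x\in\mathbb Z$ copies the colour of its right neighbour at rate $r^+(x,t)$ and that of its left neighbour at rate $r^-(x,t)$. Glauber dynamics corresponds to $r^\pm=1/2$. The rates are measurable and locally bounded, and we assume that the walks which trace colours backward in time cannot reach infinity in finite time. The initial colours are independent, and the colour found at the origin has density $p=1/q$. Any real $q>1$ is allowed.

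We observe a window $[f_-(t),f_+(t)]$, where $f_-\le f_+$ are deterministic integer step functions with unit jumps and $f_\pm(0)=0$. Let $P_0(t)$ be the probability that, at all times up to $t$, every spin in the window has the initial colour of the origin. Ordinary persistence is the case $f_\pm=0$, and a moving observer is the case $f_-=f_+$.

As in [3], the problem splits in two. The right half-chain consists of the sites $x\ge f_+(t)$, and its end site never copies from the left. When $f_+$ steps left, the new site receives the colour of its right neighbour. When $f_+$ steps right, the end site is removed. The left half-chain is the mirror image. While the window keeps its colour, both half-chains agree with the full chain. A foreign colour first enters the window exactly when it first appears at the end of a half-chain. The two half-chains use disjoint Poisson clocks and, apart from the origin, disjoint initial colours. Therefore

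$$P_0(t)=G_+(0,t)\,G_-(0,t),\tag{2}$$

where $G_\pm$ are the persistence probabilities of the two end spins. We consider the right half and drop the subscript.

Trace the colour of the end spin at time $t$ backward to its ancestor $Y_t\ge0$ at time zero. This is the endpoint of *one* random walk with rates $r^\pm$, reflected at $f$. Walks launched at different times coalesce on meeting and cannot cross, so $Y_t$ is nondecreasing. If $N(s,t)$ counts its jumps in $(s,t]$, then

$$G(s,t)=\langle p^{N(s,t)}\rangle .\tag{3}$$

We can now state the result. *Suppose that there are a strictly increasing function $\psi$ and a continuous increasing function $L(t)\to\infty$ such that*

$$\psi(Y_t)-L(t)\ \longrightarrow\ Z\quad\text{in distribution},\tag{4}$$

*where $Z$ is not a constant. Put $K(k)=|\langle e^{ikZ}\rangle|^2$ and $\beta=4p(1-p)$. Then:*

*(i) There are $\gamma\ge0$ and a finite or infinite list of numbers $\lambda_j>0$, with $0<\gamma+\sum_j\lambda_j^{-2}<\infty$, such that*

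$$K(k)=e^{-\gamma k^2}\prod_j\frac{\lambda_j^2}{\lambda_j^2+k^2}.\tag{5}$$

*(ii) As $t\to\infty$, $G(0,t)=\exp\{-[\Theta(q)+o(1)]L(t)\}$, where*

$$\Theta(q)=-\frac1{4\pi}\int_{-\infty}^{\infty}\ln[1-\beta K(k)]\,dk+\varphi\,\mathbf 1_{q>2}.\tag{6}$$

*Here $\varphi$ is the smallest positive root of $\beta K(i\varphi)=1$. The function $\Theta$ is analytic for all $q>1$.*

*(iii) The ratio $\langle N(0,t)\rangle/L(t)$ tends to $\nu=\pi^{-1}\int K(k)\,dk$, and*

$$1-\frac1q\ \le\ \frac{\Theta(q)}{\nu}\ \le\ \Lambda(q)\equiv\frac14\sum_{j\ge1}\frac{\beta^j}{j^{3/2}}+\sqrt{\pi\ln(1/\beta)}\;\mathbf 1_{q>2}.\tag{7}$$

*Neither bound can be improved.*

The function $L$ generalizes the "log-time" of [1]. If $Y_t/t^{1/z}$ converges to a positive variable $Y$, one takes $\psi(y)=z\ln(1+y)$, $L=\ln t$ and $Z=z\ln Y$. Then $\Theta$ is a power-law exponent. Other choices of $L$ describe stretched-exponential or exponential decay.

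The functional (6) is the one found in Theorem 1 of [6] for an exactly translation-invariant continuum kernel. We prove that it governs every chain satisfying (4), with no assumption on the rate of convergence, and we identify its kernel and establish (5) and (7). Our derivation does not use Fredholm Pfaffians, although it borrows from [6,10] the idea of an auxiliary random walk.

The argument runs as follows. We first study the single walker and prove (i). Next we show that (3) factorizes over time intervals, up to a factor $p$ per cut. We then observe the spin at finitely many times and derive a closed linear system with positive coefficients. Solving it in the stationary limit gives (ii), from which (iii) follows. We end with four families of examples.

We begin with two observation times $s<t$. Let $A(s,t)={\rm Prob}(Y_s\ne Y_t)$, and let $Y'$ be an independent copy of $Y$. Two independent walks that never meet keep their order. Once they have met, their endpoints are exchangeable. Hence

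$$A(s,t)=\langle{\rm sgn}(Y'_t-Y_s)\rangle .\tag{8}$$

For several walks, the same exchange of paths gives the Karlin–McGregor formula [11]. For increasing $t_i$ and $y_j$, the determinant $\det[{\rm Prob}(Y_{t_i}=y_j)]$ is the probability that the walks reach these endpoints without meeting. In particular it is nonnegative.

This positivity determines the form of $K$. Put $g(u)=\langle e^{-(u-Z)^2/2}\rangle$. Given increasing numbers $s_i$ and $u_j$, choose $t_i$ with $L(t_i)=L_0+s_i$. By (4), as $L_0\to\infty$,

$$\sum_y{\rm Prob}(Y_{t_i}=y)\,e^{-[u_j+L_0-\psi(y)]^2/2}\ \longrightarrow\ g(u_j-s_i).$$

The Gaussian kernel also has nonnegative ordered minors, so the Cauchy–Binet formula gives $\det[g(u_j-s_i)]\ge0$.

Schoenberg's theorem [12] states that a nonzero integrable function with this property, for all orders, satisfies

$$\left[\int g(u)e^{-su}du\right]^{-1}=Ce^{-\gamma's^2+\delta s}\prod_j(1+\delta_js)e^{-\delta_js}$$

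in a strip around the imaginary axis. Here $\gamma'\ge0$, the numbers $\delta,\delta_j$ are real, and $\sum\delta_j^2<\infty$. Taking the squared modulus at $s=ik$ gives (5), with $\lambda_j=1/|\delta_j|$ and $\gamma=2\gamma'-1$. We have $\gamma\ge0$ because $K\le1$ and the logarithm of the product is $o(k^2)$. Finally $K\not\equiv1$ because $Z$ is not constant. This proves (i).

Two consequences will be needed. Let $W$ be the difference of two independent copies of $Z$. Its characteristic function $K$ is integrable, so $W$ has a bounded, uniformly continuous density $\rho$, and $\nu=2\rho(0)$. Also, $\langle e^{\lambda W}\rangle=K(i\lambda)$ increases continuously from $1$ to $\infty$ on $0\le\lambda<\min_j\lambda_j$. The minimum is read as $\infty$ if the list is empty. Thus $\varphi$ exists whenever $\beta<1$.

We turn to the factorization. For $s<u<t$ and $0\le p\le1$ we claim

$$p\,G(s,u)G(u,t)\ \le\ G(s,t)\ \le\ G(s,u)G(u,t).\tag{9}$$

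The upper bound is a negative correlation inequality, of a kind that goes back to Arratia for coalescing walks [13].

To prove (9), condition on the backward path $\eta$ launched at time $u$. It reveals only the clocks lying on it. Paths launched before $u$ stay to its left until they join it, and paths launched after $u$ stay to its right until they join it. We may therefore generate these two families from two fresh, independent sets of clocks. Then $N(s,u)$ is the number of distinct endpoints of those paths of the first family that stay strictly left of $\eta$. Likewise, $N(u,t)$ counts the distinct endpoints of those paths of the second family that stay strictly right of $\eta$. It follows that

$$G(s,t)=\langle g_1(\eta)g_2(\eta)\rangle,\qquad \langle g_1\rangle=G(s,u),\quad\langle g_2\rangle=G(u,t),$$

where $g_1$ decreases and $g_2$ increases when $\eta$ is moved to the right.

Since paths cannot cross, $\eta$ is an increasing function of the right-copying clock rings and a decreasing function of the left-copying ones. The Harris inequality for Poisson processes [14] says that two bounded functions with this monotonicity are nonnegatively correlated. Applied to $-g_1$ and $g_2$, it gives the upper bound in (9). For the lower bound, count *all* the endpoints of the second family. Their number is stochastically at most $1+N(u,t)$, so $g_2\ge pG(u,t)$ for every $\eta$. The same proof applies if walks are launched only from a discrete set of times containing $s,u,t$.

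On a partition $\{t_j\}$ of $[s,t]$, the upper bound gives $G(s,t)\le\prod_j[1-(1-p)A(t_j,t_{j+1})]$. As the partition is refined, $\sum_jA(t_j,t_{j+1})$ increases to $\langle N(s,t)\rangle$. Using also the case $p=0$, where $G=1-A$, we obtain

$$G(s,t)\le e^{-(1-p)\langle N(s,t)\rangle},\qquad A(s,t)\le\langle N(s,t)\rangle\le-\ln[1-A(s,t)].\tag{10}$$

Next consider $n$ observation times $t_1<\dots<t_n$. Mark a colour of density $p$, and let $\sigma_i=+1$ if the end spin has this colour at time $t_i$, and $\sigma_i=-1$ otherwise. Add a frozen spin $\sigma_{n+1}=1$. Put $m=2p-1$, so that $\beta=1-m^2$. Define antisymmetric matrices by

$$A_{ij}=A(t_i,t_j),\quad X_{ij}=1-\beta A_{ij}\quad(i<j\le n),\qquad X_{i,n+1}=m .$$

Thus $X_{ij}=\langle\sigma_i\sigma_j\rangle$ for $i<j$. For every set $S\subset\{1,\dots,n+1\}$ of even size, one has the Pfaffian formula [3,9]

$$\Big\langle\prod_{i\in S}\sigma_i\Big\rangle={\rm Pf}\,X_S .\tag{11}$$

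For completeness we prove (11) in our setting, by induction on $|S|$. We allow any ordered family of walks, some already under way and the others still to be launched from the boundary. Let them run independently. For each pair, the quantity $1-\beta\,{\rm Prob}(\text{they never meet}\mid\text{their paths so far})$ is a bounded martingale. Disjoint pairs are independent, so the Pfaffian formed from these entries and the constant last column is a martingale too. Stop it at the first meeting. Two adjacent rows then coincide, apart from their mutual entry $1$. Both indices drop out of the Pfaffian, as they do from the product of spins, and the induction hypothesis applies. If no meeting occurs, both sides end at the value $m^{|S\setminus\{n+1\}|}$. This proves (11).

We now introduce the probabilities of histories with a single change of sign. For $0\le i\le n$ let

$$w_i={\rm Prob}(\sigma_1=\dots=\sigma_i=-1,\ \sigma_{i+1}=\dots=\sigma_n=+1).$$

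Set $w_{n+1}=w_0$ and $v_j=w_{j-1}+w_j$. The quantities of interest are $a=w_0$ and $b=w_n$, the probabilities that all $n$ spins are positive or all negative. Expanding the indicator of a sign pattern, taken up to a global sign, gives

$$w_i=2^{-n}\sum_{|S|\ {\rm even}}(-1)^{|S\cap[1,i]|}\,{\rm Pf}\,X_S\qquad(0\le i\le n+1).$$

Write $\epsilon(j,S)=(-1)^{|S\cap[1,j-1]|}$. Then $2^{n-1}(w_{j-1}-w_j)$ is the sum of $\epsilon(j,S){\rm Pf}X_S$ over the sets containing $j$. The same sum over the sets not containing $j$ is $2^{n-1}v_j$.

For a set $U$ of odd size, expand the Pfaffian with indices $(i,U)$ along its first row:

$$\sum_{j\in U}\epsilon(j,U)X_{ij}\,{\rm Pf}X_{U\setminus j}=\begin{cases}\epsilon(i,U)\,{\rm Pf}X_{U\cup i},&i\notin U,\\ 0,&i\in U.\end{cases}$$

Summing over $U$ yields

$$w_{i-1}-w_i=\sum_{j=1}^{n+1}X_{ij}v_j\qquad(1\le i\le n+1).\tag{12}$$

From here on, sums over these indices run from $1$ to $n$. The last equation of (12) reads $a-b=m\sum_jv_j$. We insert it, together with $v_{n+1}=a+b$, into the equations $i=1$ and $i=n$. We also subtract consecutive equations. The outcome is

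$$\begin{aligned}a&=p\sum_j(1-A_{1j})v_j,\qquad b=(1-p)\sum_j(1-A_{jn})v_j,\\ w_i&=\frac\beta4\sum_j(A_{ij}-A_{i+1,j})v_j\qquad(0<i<n).\end{aligned}\tag{13}$$

These equations are exact for every chain, and all their coefficients are nonnegative. This will let us find $b$ even when it is exponentially smaller than $a$.

To reach the stationary limit, fix $h>0$, choose $L(t_j)=L_0+jh$, and let $L_0\to\infty$. By (4) and (8),

$$A_{ij}\to A_{j-i},\qquad A_l=\langle{\rm sgn}(lh+W)\rangle .$$

By (11), the law of the spins converges to a stationary law, which again satisfies (13). We now solve for this law, taking $p>1/2$.

For $l\ge0$, put $C_l=1-A_l$, a nonincreasing sequence. Let $\tilde w_i$ denote the right side of the last equation in (13), extended to $i=0$ and $i=n$. The two defects $J=a-\tilde w_0$ and $J'=b-\tilde w_n$ are

$$\begin{aligned}J&=p\sum_j[\,pC_{j-1}+(1-p)C_j]\,v_j,\\ J'&=(1-p)\sum_j[(1-p)C_{j-1}+pC_j]\,v_{n+1-j}.\end{aligned}\tag{14}$$

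Comparison with (13) shows that $pa\le J\le a$ and $(1-p)b\le J'\le b$. Adding the equations for $w_{j-1}$ and $w_j$ gives

$$v_j=\beta\sum_l\kappa_{l-j}v_l+J\delta_{j1}+J'\delta_{jn},\qquad \kappa_l=\frac{A_{l+1}-A_{l-1}}4=\frac12{\rm Prob}(|W-lh|<h).$$

The numbers $\kappa_l$ form the law of a symmetric step $\xi$, obtained by rounding $W/h$ up or down with a fair coin. Let $R$ be the inverse of the $n\times n$ matrix $\delta_{jl}-\beta\kappa_{l-j}$. It is symmetric and invariant under $j\to n+1-j$. Its entries lie between $0$ and $1/(1-\beta)$, and $R_{11}\ge1$. We have

$$v_j=JR_{j1}+J'R_{jn}.\tag{15}$$

There is also a quadratic relation. The sum $\sum_jv_j(w_{j-1}-w_j)$ telescopes to $a^2-b^2$. The same sum with $\tilde w$ in place of $w$ vanishes, because $A_{l+1}-2A_l+A_{l-1}$ is odd in $l$. Subtracting the two sums and using (15),

$$a^2-b^2=Jv_1-J'v_n=(J^2-J'^2)R_{11}.\tag{16}$$

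We first find the ratio $b/a$. For $0<r<1$ define

$$u(r)=\sum_j[rC_{j-1}+(1-r)C_j]R_{j1},$$

and let $e(r)$ be the same sum with $R_{jn}$ in place of $R_{j1}$. Equations (14) become

$$J=p\,[Ju(p)+J'e(p)],\qquad J'=(1-p)[J'u(1-p)+Je(1-p)].$$

The first implies $u(p)\le1/p$. Since $u$ is nondecreasing, $(1-p)u(1-p)\le(1-p)/p<1$. The second then shows that $J'/J$, and with it $b/a$, is comparable to $e(1-p)$, with constants depending only on $p$. In turn, $e(1-p)$ is comparable to $e(1/2)$.

Now ${\rm Prob}(\xi\ge j)=(C_{j-1}+C_j)/4$. Consider a walk with steps $\xi$, started at $1$ and stopped at the time $\tau$ when it leaves $[1,n]$. Decomposing over its last step gives

$$\tfrac12\beta\,e(1/2)=\langle\beta^\tau\,\mathbf 1_{\text{exit on the right}}\rangle .$$

Define $\varphi_h>0$ by $\beta\langle e^{\varphi_h\xi}\rangle=1$. Since $|h\xi-W|\le h$, this root exists and is interior to the range where the exponential moment is finite. Tilt the step law to $\beta e^{\varphi_hl}\kappa_l$. The weight $\beta^\tau$ is then replaced by $e^{-\varphi_hd}$, where $d\ge n$ is the displacement at exit. The tilted walk has a finite positive drift, so with positive probability it never goes below $1$. On that event $d/n\to1$ by the law of large numbers. Therefore

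$$b/a=e^{-n\varphi_h+o(n)},\qquad J'/J\to0 .\tag{17}$$

Write $a_n$ to display the dependence on $n$. By stationarity, $v_1={\rm Prob}(\sigma_2=\dots=\sigma_n=1)=a_{n-1}$. Equations (15)–(17) give $a_n\sim J\sqrt{R_{11}}$ and $a_{n-1}\sim JR_{11}$, so

$$a_{n-1}/a_n\sim\sqrt{R_{11}} .$$

By Cramer's rule, $1/R_{11}$ is the ratio of the Toeplitz determinants of orders $n$ and $n-1$. Szegő's theorem [10] states that, for a continuous positive symbol, this ratio tends to the geometric mean of the symbol. Our symbol is $1-\beta\langle e^{i\omega\xi}\rangle$. Expanding its logarithm, we get $a_n=e^{-nh\Theta_h(p)+o(n)}$ with

$$\Theta_h(p)=\frac1{2h}\sum_{j\ge1}\frac{\beta^j}{j}\,{\rm Prob}(\xi_1+\dots+\xi_j=0),\qquad \Theta_h(1-p)=\Theta_h(p)+\frac{\varphi_h}{h}.\tag{18}$$

The second equality follows from (17), because $b$ at density $p$ equals $a$ at density $1-p$.

Now let $h\to0$. Uniform continuity gives $\kappa_l/h=\rho(lh)+o(1)$, uniformly in $l$. Conditioning on the first $j-1$ steps, we see that $h^{-1}{\rm Prob}(\xi_1+\dots+\xi_j=0)$ is at most $\max\rho$ and tends to

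$$\rho_j=\rho^{*j}(0)=\frac1{2\pi}\int K(k)^j\,dk .$$

The first expression in (18) therefore tends to $\frac12\sum_j\beta^j\rho_j/j$, which is the integral term of (6). Moreover, $\langle e^{\lambda h\xi}\rangle$ lies between $e^{-\lambda h}K(i\lambda)$ and $e^{\lambda h}K(i\lambda)$, so $\varphi_h/h\to\varphi$. Thus $\Theta_h\to\Theta$ for every $p\neq1/2$.

It remains to return to the actual chain in continuous time. Fix any $p\ne1/2$. By the discrete version of (9), the sequence $a_{n+1}/p$ is submultiplicative in $n$, and $a_{n+1}$ is supermultiplicative. Hence, for every $n$,

$$e^{-nh\Theta_h}\le a_{n+1}/p\le q\,e^{-nh\Theta_h}.\tag{19}$$

Take a time block on which $L$ increases by a fixed amount $\ell=nh$, and divide it into $n$ grid intervals. Let $N_h$ count the intervals in which $Y$ jumps. As the block recedes to infinity, $\langle p^{N_h}\rangle\to a_{n+1}/p$. By (10),

$$\limsup|\langle p^{N}\rangle-\langle p^{N_h}\rangle|\le\limsup\langle N-N_h\rangle\le n[-\ln(1-A_1)-A_1]=O(\ell h).$$

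Letting $h\to0$ at fixed $\ell$, we conclude that all limit points of $G$ on such blocks lie between $e^{-\ell\Theta}$ and $qe^{-\ell\Theta}$.

Cut $[0,t]$ into these blocks and apply (9). The initial piece contributes a constant factor, and the incomplete last block is handled by monotonicity in $t$. All limit points of $-\ln G(0,t)/L(t)$ then lie within $(\ln q)/\ell$ of $\Theta$. Since $\ell$ is arbitrary, (6) holds for $q\neq2$.

As $q\to2$ from either side, $\varphi\to0$ and the integral in (6) converges monotonically to its value at $\beta=1$. That value is finite, since the singularity at $k=0$ is logarithmic. As $G$ is monotone in $p$, (6) holds for the Ising case as well.

Analyticity away from $q=2$ is immediate from (6). Near $q=2$, put $\Delta^2=\gamma+\sum_j\lambda_j^{-2}$. The equation $m^2=1-1/K(i\lambda)=\Delta^2\lambda^2+\cdots$ has an odd analytic solution $\lambda=\tilde\varphi(m)=m/\Delta+\cdots$, and $\varphi=|\tilde\varphi|$. Factor out the corresponding pair of zeros:

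$$1-\beta K(k)=H(m,k)\,\frac{k^2+\tilde\varphi^2}{k^2+1}.$$

For small complex $m$ and real $k$, the function $H$ is analytic and nonzero, and $\ln H=O(k^{-2})$ uniformly at large $k$. The logarithm of the fraction integrates to $2\pi(|\tilde\varphi|-1)$ for real $m$. Up to an analytic function, (6) is therefore $-|\tilde\varphi|/2+|\tilde\varphi|\mathbf 1_{m<0}=-\tilde\varphi/2$, which is analytic. This completes (ii).

We come to (iii). Apply the second part of (10) to each grid interval, and use $A_1=2\rho(0)h+o(h)$. This gives $\langle N(0,t)\rangle/L(t)\to\nu$. The first part of (10) then gives the lower bound in (7).

For the upper bound we use (5). The function $-\ln K$ is concave in $k^2$ and vanishes at zero, so $K(k)^j\le K(\sqrt j\,k)$. Hence $\rho_j\le\nu/(2\sqrt j)$, which bounds the integral term of (6). Equation (5) also gives $K(k)\ge e^{-\Delta^2k^2}$ and $K(i\varphi)\ge e^{\Delta^2\varphi^2}$. Thus $\nu\ge1/(\sqrt\pi\Delta)$, and

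$$\varphi\le\Delta^{-1}\sqrt{\ln(1/\beta)}\le\nu\sqrt{\pi\ln(1/\beta)} .$$

This proves (7). For Ising spins it confines $\Theta/\nu$ to the interval from $1/2$ to $\zeta(3/2)/4=0.653\ldots$ in every chain satisfying (4). The upper bound is an equality for Gaussian $K$. The lower bound is an equality for $K=1/(1+k^2)$, where $\nu=1$ and $\Theta=1-p$. The examples below attain the first case and approach the second, which proves sharpness.

Our first example is a directed chain, observed at the origin. Take $r^-=0$ and $r^+(x)=\lambda_x$ for $x\ge0$, with $\sum\lambda_x^{-1}=\infty$ and $\sum\lambda_x^{-2}<\infty$. Here $G_-=1$. The time $T_y$ that the walker needs to reach $y$ is a sum of independent exponential variables. Put $\psi(y)=\langle T_y\rangle$. The variances are summable, so $T_y-\psi(y)$ converges almost surely to a limit $M$, and $T_{y+1}-T_y\to0$. Hence (4) holds with $L=t$ and $Z=-M$, and

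$$P_0(t)=e^{-\Theta t+o(t)},\qquad K(k)=\prod_{x\ge0}\frac{\lambda_x^2}{\lambda_x^2+k^2}.\tag{20}$$

The numbers $\lambda_j$ in (5) are here the update rates themselves, so every such sequence is realized by a chain. Dividing all rates by $1+t$ turns (20) into a power law with exponent $\Theta$.

The second example is Glauber dynamics with site-dependent attempt frequencies, $r^\pm(x)=r_x/2>0$, again observed at the origin. Suppose that on each side of the origin the sum of $1/r_x$ over the first $y$ sites is asymptotic to a positive constant times $y^{z-1}$, with $z>1$. This includes the graded chain $r_x=(1+|x|)^{2-z}$, whose dynamic exponent is $z$.

The walker is a birth–death chain in natural scale, with speed measure proportional to $1/r_x$. By Stone's theorem [15], convergence of the rescaled speed measures to a measure of full support implies convergence of the rescaled chains to the diffusion with that speed measure. Here the limit has generator proportional to $y^{2-z}d^2/dy^2$ and is reflected at zero. Started from zero, it has at unit time a density proportional to $y^{z-2}\exp(-{\rm const}\cdot y^z)$. So $Y_t^z/t$ converges to a multiple of a Gamma variable of shape $\mu=1-1/z$. Equations (2) and (6) give $P_0(t)=t^{-\theta(q,z)+o(1)}$ with

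$$\theta(q,z)=-\frac1{2\pi}\int_{-\infty}^\infty\ln\left[1-\beta\,\frac{|\Gamma(\mu+ik)|^2}{\Gamma(\mu)^2}\right]dk+2\varphi\,\mathbf 1_{q>2},\tag{21}$$

where $\varphi\in(0,\mu)$ solves $\beta\,\Gamma(\mu+\varphi)\Gamma(\mu-\varphi)=\Gamma(\mu)^2$. Related Gamma-function kernels occur for the real eigenvalues of truncated orthogonal matrices [16].

In this example $\lambda_j=\mu+j$ for $j\ge0$, so (5) shows that $\theta(q,z)$ increases strictly with $z$. As $z\to1$, $K(\mu k)$ tends to $1/(1+k^2)$ from below, and $\varphi/\mu\to\sqrt{1-\beta}$. By dominated convergence, $\Theta/\nu$ tends to the lower bound in (7).

At $z=2$ we have $K=1/\cosh\pi k$ and $\beta=\cos\pi\varphi$. The integral

$$\int_{-\infty}^\infty\ln\left(1+\frac{\cos\chi}{\cosh\pi k}\right)dk=\frac\pi4-\frac{\chi^2}\pi\qquad(0\le\chi\le\pi)$$

gives $\theta=-\frac18+\frac12(1\mp\varphi)^2$, with the upper sign for $q<2$. This is exactly (1). The case $z=2$ also covers quenched disorder. If the $r_x$ are stationary and ergodic with $\langle1/r_x\rangle<\infty$, the ergodic theorem supplies our hypothesis. The exponent (1) therefore holds in almost every sample.

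In the third example $r^\pm=1/2$, and the edge of the window satisfies $f(t)/\sqrt t\to c$. For constant rates, the reflected walk has the representation

$$Y_t\overset{d}{=}\sup_{s\le t}\,[f(s)+V_s],\tag{22}$$

where $V$ is a free random walk. By the invariance principle, $Y_t/\sqrt t$ converges to $Y=\max_{s\le1}(c\sqrt s+B_s)$, with $B$ a Brownian motion. By scaling, $Y$ is distributed as $\tau^{-1/2}$, where $\tau$ is now the first time that $1+B_s=c\sqrt s$.

The law of $\tau$ follows from the classical method of [17]. The martingale $e^{-\lambda(1+B_s)-\lambda^2s/2}$ is bounded up to $\tau$, so $\langle e^{-\lambda c\sqrt\tau-\lambda^2\tau/2}\rangle=e^{-\lambda}$ for $\lambda>0$. A Mellin transform in $\lambda$ gives $\langle Y^\omega\rangle=e^{-c^2/4}/D_{-\omega}(c)$ for ${\rm Re}\,\omega\ge0$, where $D$ is the parabolic cylinder function. This edge therefore contributes the exponent (6) with

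$$K(k)=\frac{e^{-c^2/2}}{|D_{2ik}(c)|^2}.\tag{23}$$

The square-root problem for Brownian walls was solved in [8], including its amplitude. What we add here is the exponent for the lattice model, however slowly $f(t)/\sqrt t$ converges.

The last example is a superdiffusive observer in the homogeneous chain, $f_\pm(t)=\lfloor ct^\alpha\rfloor$ with $c>0$ and $1/2<\alpha\le1$. Behind the observer, the mirror image of (22) is bounded in probability. Since $N(0,t)\le Y_t$, the factor $G_-$ stays bounded away from zero.

Ahead of the observer, concavity gives $f(t)-f(s)\ge c\alpha t^{\alpha-1}(t-s)-1$. The supremum in (22) thus exceeds $f(t)+V_t$ by $O(t^{1-\alpha})=o(\sqrt t)$ in probability, and $(Y_t-ct^\alpha)/\sqrt t$ tends to a standard normal variable. Take

$$L(t)=\frac{c\alpha}{\alpha-1/2}\,t^{\alpha-1/2},\qquad\psi(y)=L\big((y/c)^{1/\alpha}\big).$$

Then $\psi'(ct^\alpha)=t^{-1/2}$, so (4) holds with $K=e^{-k^2}$. We obtain the stretched exponential

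$$-\ln P_0(t)\sim\frac{\Lambda(q)}{\sqrt\pi}\,\frac{c\alpha}{\alpha-1/2}\;t^{\alpha-1/2}.\tag{24}$$

This attains the upper bound in (7). Up to normalization, $\Lambda(q)$ is the constant that Derrida and Zeitak found in the tail of the domain size distribution [4].

To summarize, the persistence exponent of a nearest-neighbour Potts chain is given by (6) whenever its one-walker problem has a limit law. The Derrida–Hakim–Pasquier exponent corresponds to $\lambda_j=j+1/2$ in the infinite-dimensional family (5). Our method gives the leading decay but not the amplitude. It also leaves aside situations in which (4) fails because the one-walker law keeps fluctuating on all scales, such as Sinai disorder [18] or a diffusing observer [19]. Equations (9) and (13) still hold sample by sample there, and it would be interesting to extract the exponents from them.
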